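\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\title[The central limit theorem for $q$-quasiadditive functions]{A Short Proof of the Central Limit Theorem for $q$-Quasiadditive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the central limit theorem of Kropf and Wagner for $q$-quasiadditive and $q$-quasimultiplicative functions. It yields the theorem in full: mean and variance up to bounded errors, the explicit constants, positivity of the variance constant, and the Gaussian limit law. We cut the expansion of a random integer into independent pieces and compare the function, in mean square, with a sum over these pieces. No complex analysis is needed, and the only limit theorem we use is the classical one for independent, identically distributed variables.
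\end{abstract}

\maketitle

\section{Introduction}

The distribution of functions of the digits of an integer is a classical subject (see, e.g., \cite{Gelfond,BK}). The simplest case is the sum of digits in base $q\ge2$. For a random integer below $q^k$, it is a sum of $k$ independent variables and therefore asymptotically normal. Other natural statistics, such as block counts or the Hamming weight of the nonadjacent form, are additive only across sufficiently long runs of zeros. Kropf and Wagner \cite{KW1,KW2} captured this behaviour in the following notion.

\begin{defi}
A real function $g$ on the nonnegative integers is \emph{$q$-quasiadditive} with parameter $r$ if
\begin{equation}\label{eq:def}
g(q^{k+r}a+b)=g(a)+g(b)
\end{equation}
for all nonnegative integers $a,b,k$ with $b<q^k$. With a product in place of the sum, one obtains the \emph{$q$-quasimultiplicative} functions.
\end{defi}

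A positive function $f$ is thus $q$-quasimultiplicative exactly when $\log f$ is $q$-quasiadditive. Replacing $k$ by $k+1$ shows that the parameter can always be increased, so we assume $r\ge1$.

The main result of Kropf and Wagner \cite[Theorem~14]{KW1}, proved in full in \cite{KW2}, is a central limit theorem for these functions. It has been applied by Drmota and Krattenthaler \cite{DK} to the digit sums of multiples of an integer. The original proof, which is the only one we know of, is analytic. It sets up a bivariate generating function, shows that this function has a single dominant pole that is simple and depends analytically on the second variable, and derives uniform asymptotics for the coefficients. Our proof replaces these steps by two second-moment calculations, Lemmas~\ref{lem:stopped} and~\ref{lem:last}. The variance constant appears as a sum of squares, which makes its positivity immediate.

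The idea of splitting the expansion at runs of zeros is due to Kropf and Wagner \cite[Proposition~7]{KW1}. Summing over independent pieces is the classical regenerative method \cite{Smith,Gut}, whose use for random strings is surveyed by Janson \cite{Janson1}. In particular, Lemma~\ref{lem:moments} is a calculation with recurrent events in the manner of Feller \cite[Chapter~XIII]{Feller}, and Lemma~\ref{lem:stopped} reproves Wald's identities in our setting. The closest general results are those of Janson \cite{Janson2}, who makes the same comparison with a stopped sum and obtains the limit law, the mean up to $O(1)$ and the variance up to $o(k)$, and the second-order variance expansion of Brown and Solomon \cite{BS}. We use none of these results. Instead, we cut at \emph{every} position that ends $r$ consecutive zeros. Being a cut is then a property of $r$ digits only, and this gives the bounded error terms directly, without any renewal theorem.

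Section~\ref{sec:pieces} describes the pieces and their distribution. In Section~\ref{sec:clt}, we prove the theorem and conclude with two consequences of the argument and some examples.

\section{Elementary properties of random expansions}\label{sec:pieces}

Let $g$ be $q$-quasiadditive with parameter $r$. For a word $w$ over $\{0,\dots,q-1\}$, we write $|w|$ for its length and $g(w)$ for the value of $g$ at the integer that $w$ represents. Leading zeros are allowed, and the empty word represents $0$. In this notation, \eqref{eq:def} reads
\begin{equation}\label{eq:words}
g(u0^rv)=g(u)+g(v)\qquad\text{for all words $u,v$.}
\end{equation}

Given a sequence of digits $d_1,d_2,\dots$, put $d_i=0$ for $i\le0$. Let $D_k=d_1\cdots d_k$, which is the empty word for $k\le0$. We call a position $j\ge0$ a \emph{cut} if $d_{j-r+1}=\dots=d_j=0$. In particular, $0$ is a cut.

\begin{lemma}\label{lem:split}
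We have $g(0)=0$. If $j$ is a cut and $k\ge j$, then
\[
g(D_j)=g(D_{j-r})\qquad\text{and}\qquad g(D_k)=g(D_j)+g(d_{j+1}\cdots d_k).
\]
\end{lemma}

\begin{proof}
Taking $u$ and $v$ empty in \eqref{eq:words} gives $g(0)=0$. Up to leading zeros, $D_k$ is the word $D_{j-r}0^rd_{j+1}\cdots d_k$, so $g(D_k)=g(D_{j-r})+g(d_{j+1}\cdots d_k)$. The case $k=j$ is the first identity, and the second follows.
\end{proof}

From now on, the digits $d_1,d_2,\dots$ are independent and uniformly distributed, so that $D_k$ represents a uniformly random element $N_k$ of $\{0,1,\dots,q^k-1\}$. Position $j$ is a cut with probability $q^{-\min(j,r)}$. Almost surely there are infinitely many cuts, and they divide $d_1d_2\cdots$ into \emph{pieces} $W_1,W_2,\dots$.

\begin{example}
For $q=r=2$, the sequence $0101000110010\ldots$ is divided as
\[
0\mid 10100\mid 0\mid 1100\mid 10\ldots.
\]
\end{example}

Let $\B$ be the set of nonempty words that begin and end with a nonzero digit and do not contain $0^r$, and set
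\[
\C=\{0\}\cup\{b0^r: b\in\B\}.
\]
We abbreviate $W=W_1$ and $T=|W|$.

\begin{lemma}\label{lem:moments}
The pieces are independent, and each equals $w\in\C$ with probability $q^{-|w|}$. We have $\Prob(T>mr)\le(1-q^{-r})^m$ for all $m\ge0$, so that all moments of $T$ are finite, and
\[
\E T=q^r,\qquad \E T^2=q^r\Big(\frac{2q^{r+1}-q-1}{q-1}-2r\Big).
\]
\end{lemma}

\begin{proof}
If the digit after a cut is $0$, it is a piece by itself. Otherwise, the piece ends as soon as $r$ consecutive zeros have been read. So every piece lies in $\C$, and the piece after a cut equals a given $w\in\C$ exactly when the next $|w|$ digits spell $w$. This proves the first statement. If $T>mr$, then none of the first $m$ disjoint groups of $r$ digits is $0^r$, which gives the tail bound.

For $0<x<1$, compute the expectation of $\sum_{j\text{ is a cut}}x^j$ first piece by piece, and then position by position:
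\[
\frac1{1-\E x^T}=\frac{q^{-r}}{1-x}+\sum_{j=0}^{r-1}(q^{-j}-q^{-r})x^j.
\]
Multiplying by $1-x$ and taking reciprocals, we get
\[
\E(1+x+\dots+x^{T-1})=\Big(q^{-r}+(1-x)\sum_{j=0}^{r-1}(q^{-j}-q^{-r})x^j\Big)^{-1}.
\]
Letting $x\to1$ in this identity and in its derivative yields $\E T=q^r$ and $\E\binom T2=q^r\sum_{j=1}^r(q^j-1)$. Finally, $T^2=2\binom T2+T$.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

We work under the growth conditions of \cite{KW1}.

\begin{defi}
A function $g$ has \emph{at most logarithmic growth} if $g(n)=O(\log n)$. A positive function $f$ has \emph{at most polynomial growth} if $f(n)$ and $1/f(n)$ are both $O(n^c)$ for some $c$, that is, if $\log f$ has at most logarithmic growth.
\end{defi}

Let $g$ be $q$-quasiadditive of at most logarithmic growth, so that $g(w)=O(|w|)$ for all words $w$. Implied constants depend only on $g$, $q$ and $r$. Define
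\begin{equation}\label{eq:constants}
\mu=q^{-r}\,\E g(W),\qquad h(w)=g(w)-\mu|w|,\qquad \sigma^2=q^{-r}\,\E h(W)^2.
\end{equation}
Then $h(w)=O(|w|)$, and $h$ is additive across cuts by Lemma~\ref{lem:split}. By Lemma~\ref{lem:moments}, the variables $h(W_i)$ are independent and identically distributed, with mean $0$ and variance $q^r\sigma^2$. Our aim is to compare
\[
X_k=h(D_k)=g(N_k)-\mu k\qquad\text{with}\qquad S_m=h(W_1)+\dots+h(W_m).
\]
For a given $k$, let $\nu$ be the number of cuts in $\{0,\dots,k\}$, so that $W_\nu$ is the piece containing $d_{k+1}$. Also put $n=\lfloor q^{-r}k\rfloor$.

\begin{lemma}\label{lem:stopped}
We have $\E S_\nu=0$, $\E S_\nu^2=\sigma^2k+O(1)$ and $\E(S_\nu-S_n)^2=O(\sqrt k)$.
\end{lemma}

\begin{proof}
The variable $\nu$ is a sum of $k+1$ indicators, and two of them are independent if their positions differ by at least $r$. Hence $\E\nu=q^{-r}k+O(1)$ and $\Var\nu=O(k)$, so $\E|\nu-n|=O(\sqrt k)$. For $0\le m\le k$, write
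\[
S_\nu-S_m=\sum_{i=1}^{k+1}\big(\mathbf 1_{i\le\nu}-\mathbf 1_{i\le m}\big)\,h(W_i).
\]
The event $i\le\nu$ means $|W_1|+\dots+|W_{i-1}|\le k$, so it is determined by the pieces before $W_i$. The summands therefore have mean zero and are pairwise orthogonal, which gives
\[
\E(S_\nu-S_m)=0,\qquad \E(S_\nu-S_m)^2=q^r\sigma^2\,\E|\nu-m|.
\]
Now take $m=0$ and $m=n$.
\end{proof}

\begin{lemma}\label{lem:last}
We have $\E(X_k-S_\nu)^2=O(1)$, $\E X_k=O(1)$ and $\E X_k^2=\E S_\nu^2+O(1)$.
\end{lemma}

\begin{proof}
Let $J$ be the last cut in $\{0,\dots,k\}$, and let $V=d_{J+1}\cdots d_k$ be the prefix of $W_\nu$ of length $k-J$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:two}
X_k=X_J+h(V),\qquad S_\nu=X_J+h(W_\nu).
\end{equation}
For $j\ge0$ and $w\in\C$, the event $A_{j,w}=\{J=j,\ W_\nu=w\}$ is empty unless $k-|w|<j\le k$. In that case it says precisely that
\begin{equation}\label{eq:event}
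d_{j-r+1}\cdots d_{j+|w|}=0^rw.
\end{equation}
Thus $\Prob(W_\nu=w)\le|w|q^{-|w|}$, and so $\E|W_\nu|^2\le\E T^3$. Consequently,
\begin{equation}\label{eq:bounded}
\E h(V)^2+\E h(W_\nu)^2=O(1).
\end{equation}
Together with \eqref{eq:two}, this proves the first claim. The second follows because $\E S_\nu=0$.

By \eqref{eq:event}, the event $A_{j,w}$ is independent of $D_{j-r}$, and on this event $X_J=g(D_{j-r})-\mu j$ by Lemma~\ref{lem:split}. The second claim, applied with $\max(j-r,0)$ in place of $k$, therefore shows that
\[
\E(X_J\mid A_{j,w})=\E g(D_{j-r})-\mu j=O(1),
\]
uniformly in $j$, $w$ and $k$. Since $V$ is determined by $J$ and $W_\nu$, conditioning on these two variables and using \eqref{eq:two} and \eqref{eq:bounded} gives
\[
\E X_k^2-\E S_\nu^2=2\,\E\big[X_J\big(h(V)-h(W_\nu)\big)\big]+\E h(V)^2-\E h(W_\nu)^2=O(1).\qedhere
\]
\end{proof}

We can now prove the theorem of Kropf and Wagner. For a positive function $f$, let
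\[
B(x,t)=\sum_{b\in\B}x^{|b|}f(b)^t,
\]
and let $B_t$, $B_{tt}$, $B_{tx}$ denote its partial derivatives at $(x,t)=(1/q,0)$.

\begin{theorem}\label{thm:clt}
Let $f$ be a positive $q$-quasimultiplicative function with parameter $r$ and at most polynomial growth. Then $L_k=\log f(N_k)$ satisfies
\[
\E L_k=\mu k+O(1),\qquad \Var L_k=\sigma^2k+O(1),
\]
where $\mu=q^{-2r}B_t$ and
\begin{equation}\label{eq:sigma}
\sigma^2=q^{-2r}B_{tt}-2q^{-4r-1}B_tB_{tx}+q^{-4r}B_t^2\Big(\frac{2q^{r+1}-q-1}{q-1}-4r\Big).
\end{equation}
Unless $f\equiv1$, we have $\sigma^2>0$, and $(L_k-\mu k)/(\sigma\sqrt k)$ converges weakly to the standard normal distribution.
\end{theorem}

\begin{proof}
Take $g=\log f$ and define $\mu$ and $\sigma^2$ by \eqref{eq:constants}. Since $X_k=L_k-\mu k$, Lemmas~\ref{lem:stopped} and~\ref{lem:last} give the mean and the variance. They also give
\begin{equation}\label{eq:close}
\E(X_k-S_n)^2=O(\sqrt k),
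\end{equation}
so $(X_k-S_n)/\sqrt k$ tends to $0$ in probability. By the classical central limit theorem, $S_n/\sqrt k$ converges weakly to the centred normal distribution with variance $q^{-r}\cdot q^r\sigma^2=\sigma^2$. Hence so does $X_k/\sqrt k$.

Suppose that $\sigma^2=0$. Then $h$ vanishes on $\C$. The piece $0$ shows that $\mu=0$, so $g$ vanishes on $\C$ as well. For every word $u$, the word $u0^r$ is a concatenation of pieces, so $g(u)=g(u0^r)=0$ by Lemma~\ref{lem:split}. Thus $f\equiv1$.

It remains to express the constants in terms of $B$. The piece $b0^r$ has probability $q^{-|b|-r}$, and $g(b0^r)=g(b)$. Therefore
\[
\E\big[y^Te^{tg(W)}\big]=y/q+(y/q)^rB(y/q,t).
\]
The left side converges absolutely near $(y,t)=(1,0)$, because $g(W)=O(T)$ and $T$ has a geometric tail. Differentiating at this point yields
\[
\E g(W)=q^{-r}B_t,\qquad \E g(W)^2=q^{-r}B_{tt},\qquad \E[Tg(W)]=q^{-r}(rB_t+q^{-1}B_{tx}).
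\]
So $\mu=q^{-2r}B_t$. Inserting these values and $\E T^2$ from Lemma~\ref{lem:moments} into
\[
\sigma^2=q^{-r}\big(\E g(W)^2-2\mu\,\E[Tg(W)]+\mu^2\,\E T^2\big)
\]
gives \eqref{eq:sigma}.
\end{proof}

Formula \eqref{eq:sigma} is the one in \cite{KW1}, with the four terms in $B_t^2$ collected. It also holds for $r=0$ if $\B$ is read as the set of nonzero digits: then $L_k$ is a sum of $k$ independent copies of $\log f(d_1)$, and the two formulas reduce to the mean and variance of this variable. The additive version of the theorem is the case $f=e^g$.

\begin{cor}\label{cor:add}
If $g$ is $q$-quasiadditive of at most logarithmic growth, then the conclusions of Theorem~\ref{thm:clt} hold for $L_k=g(N_k)$, with $B(x,t)=\sum_{b\in\B}x^{|b|}e^{tg(b)}$. The only degenerate case is $g\equiv0$.
\end{cor}

The limit law for arbitrary ranges, which is the form used in \cite{DK}, follows from \eqref{eq:close} by the usual device of discarding the first few summands.

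\begin{cor}
Let $g\not\equiv0$ be as in Corollary~\ref{cor:add}, and let $M_K$ be uniformly distributed on $\{0,\dots,K-1\}$. As $K\to\infty$, the variable $(g(M_K)-\mu\log_qK)/(\sigma\sqrt{\log_qK})$ converges weakly to the standard normal distribution.
\end{cor}

\begin{proof}
Let $k=\lceil\log_qK\rceil$ and $m=\lfloor\sqrt k\rfloor$, and let $K'$ be the largest multiple of $q^{k-m}$ not exceeding $K$. Since $K'/K\to1$, we may replace $M_K$ by $M_{K'}$, which is distributed as $N_k$ conditioned on $N_k<K'$. This event has probability at least $1/q-o(1)$. It is determined by $d_1,\dots,d_m$, and hence by $W_1,\dots,W_m$. For large $k$, conditioning on it therefore leaves the law of $S_n-S_m$ unchanged, and it preserves the estimate $\E(X_k-(S_n-S_m))^2=O(\sqrt k)$, which follows from \eqref{eq:close}. The classical central limit theorem for $S_n-S_m$ completes the proof.
\end{proof}

\begin{remark}
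The growth condition can be weakened to
\begin{equation}\label{eq:weak}
\sum_{b\in\B}|b|\,q^{-|b|}g(b)^2<\infty,
\end{equation}
if $B_t$, $B_{tt}$, $B_{tx}$ are read as the termwise differentiated series. These series then converge absolutely and $\E h(W)^2$ is finite, so only \eqref{eq:bounded} needs to be checked. The bound $\Prob(W_\nu=w)\le|w|q^{-|w|}$ takes care of $\E h(W_\nu)^2$. The word $V$ is either empty or of the form $b0^s$ with $b\in\B$ and $0\le s<r$. Since $\Prob(V=b0^s)\le q^{-|b|}$ and $g(b0^s)=g(b0^{s+r})=g(b)$, the term $\E h(V)^2$ is bounded as well.
\end{remark}

We close with two examples.

\begin{example}[see also \cite{KW1}]
The run length transform \cite{Sloane} of a positive sequence $s_1,s_2,\dots$ multiplies together one factor $s_i$ for each maximal run of $i$ ones in the binary expansion. Here $q=2$ and $r=1$, and the pieces are the words $1^i0$ with $i\ge0$. With $s_0=1$, the definition \eqref{eq:constants} becomes
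\[
\mu=\sum_{i\ge0}2^{-i-2}\log s_i,\qquad \sigma^2=\sum_{i\ge0}2^{-i-2}\big(\log s_i-(i+1)\mu\big)^2.
\]
The choice $s_i=e^i$ gives the familiar constants $\mu=\frac12$ and $\sigma^2=\frac14$ of the binary sum of digits. The choice $s_i=e$ for $i\ge1$ gives $\mu=\frac14$ and $\sigma^2=\frac1{16}$ for the number of runs of ones.
\end{example}

\begin{example}
The run length transform of $s_i=i!$ grows faster than any polynomial, and $B(x,t)=\sum_{i\ge1}x^i(i!)^t$ diverges whenever $x\ne0$ and $t>0$. Condition \eqref{eq:weak} holds nevertheless, so all conclusions of Theorem~\ref{thm:clt} remain valid, with the constants of the previous example.
\end{example}

\end{document}
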